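\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,float}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}

\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbf H}
\newcommand{\n}{\nabla}
\newcommand{\Aff}{\mathcal A}

\title{A short proof of the stability of the M\"obius shrinker}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Braxton, Lee, and Zhu that the self-shrinking M\"obius bundle in $\R^4$ is $F$-stable.
Because the surface is Lagrangian, a weighted Hodge decomposition reduces its stability under all normal variations to two scalar inequalities, one for functions and one for two-forms.
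Both follow from a single identity in one variable, and their equality cases determine the Jacobi fields.
\end{abstract}
\maketitle

\section{\bf Introduction}

Singularities of the mean curvature flow are modeled on shrinkers, the critical points of the Gaussian area.
Colding--Minicozzi \cite{CM12} introduced $F$-stability to single out the shrinkers whose only unstable directions come from translating and dilating.
They showed that among complete embedded hypersurfaces with polynomial volume growth, only the hyperplane and the round sphere have this property.

In higher codimension there are other examples.
The subject of this note is the Lagrangian shrinker of Y.-I. Lee and M.-T. Wang \cite{LW09} parametrized by
\begin{equation}\label{eq:X}
X(\theta,r)=\bigl(e^{2i\theta}\cosh r,\ \sqrt2\,e^{-i\theta}\sinh r\bigr)\in\mathbb C^2,
\qquad (\theta,r)\in\mathbb S^1\times\R .
\end{equation}
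Its image $M$ is a properly embedded M\"obius bundle, called the \emph{M\"obius shrinker}.
We give a new proof of the following result of Braxton, T.-K. Lee, and Zhu.

\begin{thm}[\cite{BLZ26}]\label{thm:main}
The M\"obius shrinker $M$ is $F$-stable.
More precisely, its index form is non-negative on every normal field of Gaussian class $H^1$ that is orthogonal to the mean curvature vector and to the translations.
\end{thm}

The proof in \cite{BLZ26}, which is the only earlier one we know of, expands both components of a normal field in Fourier series.
Each non-zero frequency gives a coupled quadratic form in two functions.
The frequencies $0,1,2,3,4$ are then treated one at a time, using a ground-state transformation for systems, further substitutions and Sturm--Liouville theory for the frequencies $1$ and $2$, and a Brascamp--Lieb argument for the frequency $0$.
Our proof uncouples the problem before any Fourier expansion is made.

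The tool for this is the description of normal fields on a Lagrangian by one-forms.
Oh \cite{Oh90} used it, together with the Hodge decomposition, to study minimal Lagrangians.
On a non-orientable surface the coexact part is governed by odd functions on the double cover; see \cite{CU07} for this idea in the case of compact minimal Lagrangian surfaces.
For Lagrangian shrinkers, the second variation was related to the weighted Hodge Laplacian by Li--Zhang \cite{LZ17} and Su \cite{Su21}.
Li--Zhang and Yang \cite{Y16} characterized $F$-stability under Hamiltonian variations by the spectrum of the drift Laplacian.
Recently, T.-K. Lee and Y.-I. Lee \cite{LL26} derived from Su's formula a stability inequality for Lagrangian shrinking surfaces, and used it to show that the plane is the only oriented $F$-stable one with finite entropy.
They also proved that $M$ is Hamiltonian stable for the unweighted area, which is a different property.
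What we add to this framework is a direct proof of the two scalar inequalities that give Theorem~\ref{thm:main}.

Here is an outline.
In Section~\ref{sec:index}, we write the index form as $\|d\xi\|^2+\|\delta\xi\|^2-\|\xi\|^2$, where $\xi$ is the one-form of the variation and $\delta$ is the Gaussian adjoint of $d$.
In Section~\ref{sec:scalar}, we prove
\[
\|u\|\le\|du\| \quad\text{for functions $u$ orthogonal to the affine functions,}
\]
\[
\|\beta\|\le\|\delta\beta\| \quad\text{for two-forms $\beta$.}
\]
The key to the first inequality is the circle $M\cap\{|x|=2\}$, which is the nodal set of the eigenfunction $|x|^2-4$.
Subtracting an affine function makes the frequencies $0,1,2$ of $u$ vanish on this circle, and then that one eigenfunction controls all three.
The second inequality is immediate except at the frequency $0$, where non-orientability supplies a zero at $r=0$.
In Section~\ref{sec:final}, we check that the harmonic one-forms account only for the dilation, and we finish with the Cauchy--Schwarz inequality.

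Beyond basic submanifold geometry, we quote only the second variation formula, the weighted Bochner formula, and interior elliptic regularity.
No spectral theory is needed, and the components of the second fundamental form are never computed.

\section{\bf Preliminaries}

\subsection{M\"obius shrinker}

The surface $M$ is the quotient of the cylinder $\mathbb S^1\times\R$ by the orientation-reversing involution $\sigma(\theta,r)=(\theta+\pi,-r)$.
We regard functions and forms on $M$ as $\sigma$-invariant ones on the cylinder.
Throughout, $s=\sinh r$, $c=\cosh r$, and $J$ is multiplication by $i$.

\subsubsection{Metric and weight}
The vectors
\[
X_\theta=\bigl(2ie^{2i\theta}c,\,-\sqrt2\,ie^{-i\theta}s\bigr)
\quad\text{and}\quad
X_r=\bigl(e^{2i\theta}s,\,\sqrt2\,e^{-i\theta}c\bigr)
\]
are orthogonal for the Hermitian product.
Hence $M$ is Lagrangian, with metric
\[
g=\omega\,(2\,d\theta^2+dr^2),\qquad \omega=2+3s^2 .
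\]
The second derivatives of $X$ are $O(\sqrt\omega)$, so the second fundamental form $A$ is bounded.
The Gaussian weight is $\rho=e^{-f}$, where
\begin{equation}\label{eq:f}
f=\tfrac14|x|^2=\tfrac14(1+3s^2),\qquad f'=\tfrac32sc,\qquad f''=\omega-\tfrac12 .
\end{equation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2(M,\rho\,dx)$, and $\delta$ for the corresponding formal adjoint of $d$.
Let $d\mu=2^{-1/2}\rho\,d\theta\,dr$ on the cylinder.
For a function $u$ and a one-form $\xi=a\,d\theta+b\,dr$ on $M$,
\begin{equation}\label{eq:norms}
\|u\|^2=\int u^2\omega\,d\mu,\qquad
\|\xi\|^2=\int\bigl(\tfrac12a^2+b^2\bigr)d\mu,\qquad
\delta\xi=-\frac1\omega\bigl(\tfrac12a_\theta+b_r-f'b\bigr).
\end{equation}
Fix an even function $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\chi_R=\chi(r/R)$.
Since $|d\chi_R|\le C/R$, these cutoffs show that $(d\alpha,\gamma)=(\alpha,\delta\gamma)$ for smooth forms whenever $\alpha,d\alpha,\gamma,\delta\gamma\in L^2$.
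For any smooth function $u$, the product rule gives
\begin{equation}\label{eq:cutoff}
\|d(\chi_Ru)\|^2=(\chi_R^2u,\delta du)+\int(\chi_R')^2u^2\,d\mu .
\end{equation}

\subsubsection{Explicit functions}
By \eqref{eq:norms}, the drift Laplacian is
\[
-\delta d=\frac1\omega\Bigl(D+\tfrac12\partial_\theta^2\Bigr),
\qquad\text{where}\quad Dh=\rho^{-1}(\rho h')'=h''-\tfrac32sc\,h' .
\]
Table~\ref{tab} lists five solutions of equations of the form $Dh=-P_hh$.
The first three follow from $s''=s$, $c''=c$, and $(sc)''=4sc$.
The last two follow from $D(s^2)=2+s^2-3s^4=\omega(1-s^2)$ and $\omega=3c^2-1$.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c|c}
$h$ & $s$ & $c$ & $sc$ & $s^2-1$ & $c^2$\\ \hline
$P_h$ & $\frac12(\omega-1)$ & $\frac12(\omega-4)$ & $\omega-\frac92$ & $\omega$ & $\omega-6+2c^{-2}$
\end{tabular}\vspace{6pt}
\caption{Solutions of $Dh=-P_hh$.}\label{tab}
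\end{table}

The entries for $s$ and $c$ say that $\delta dX=\frac12X$, which is the shrinker equation $\h=-\frac12x^\perp$.
Thus the space of affine functions restricted to $M$,
\[
\Aff=\operatorname{span}\{1,\ s\cos\theta,\ s\sin\theta,\ c\cos2\theta,\ c\sin2\theta\},
\]
is spanned by eigenfunctions of $\delta d$ with eigenvalues $0$ and $\frac12$.
Consequently, if $\ell\in\Aff$ and $u\perp\Aff$ is smooth with $u,du\in L^2$, then
\begin{equation}\label{eq:affine}
\|d\ell\|^2\le\tfrac12\|\ell\|^2
\quad\text{and}\quad
(du,d\ell)=(u,\delta d\ell)=0 .
\end{equation}

\subsection{$F$-stability}

For a surface $\Sigma\subset\R^4$, a point $x_0$, and a scale $t_0>0$, let
\[
F_{x_0,t_0}(\Sigma)=\frac1{4\pi t_0}\int_\Sigma e^{-|x-x_0|^2/(4t_0)}\,dx .
\]

\begin{definition}[\cite{CM12}]
A shrinker $\Sigma$ is {\bf $F$-stable} if every compactly supported variation $\Sigma_\varepsilon$ admits paths $x_\varepsilon$ and $t_\varepsilon$, starting at $0$ and $1$, along which $\partial_\varepsilon^2F_{x_\varepsilon,t_\varepsilon}(\Sigma_\varepsilon)|_{\varepsilon=0}\ge0$.
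\end{definition}

Let $V$ be the normal velocity of such a variation of $M$, and let $y$ and $\tau$ be the initial velocities of $x_\varepsilon$ and $t_\varepsilon$.
The second variation formula (\cite{CM12} for hypersurfaces, \cite{AS13,ALW14,LL15} in general) reads
\begin{equation}\label{eq:second}
4\pi\,\partial_\varepsilon^2F_{x_\varepsilon,t_\varepsilon}(M_\varepsilon)\big|_{\varepsilon=0}
=Q(V)-2\tau(V,\h)-\tau^2\|\h\|^2+(V,y^\perp)-\tfrac12\|y^\perp\|^2 ,
\end{equation}
where the index form is
\[
Q(V)=\int_M\Bigl(|\n^\perp V|^2-|\pair{A,V}|^2-\tfrac12|V|^2\Bigr)\rho\,dx .
\]
Let $H^1$ be the space of normal fields with $V,\n^\perp V\in L^2$.
Smooth compactly supported fields are dense in it, by cutting off and mollifying.
Since $A$ is bounded, $Q$ is continuous on $H^1$, and $\h=-\frac12x^\perp$ and the translations $y^\perp$, $y\in\R^4$, belong to $H^1$.

\section{\bf Index form on one-forms}\label{sec:index}

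Since $M$ is Lagrangian, the map $V\mapsto\xi_V=\pair{V,J\,\cdot\,}$ is an isometry from the normal bundle to $T^*M$ that preserves the connections.
From $\pair{X,JX_\theta}=-2$ and $\pair{X,JX_r}=0$, and from the skew-symmetry of $J$, we get
\begin{equation}\label{eq:dictionary}
\xi_{\h}=d\theta
\quad\text{and}\quad
\xi_{y^\perp}=-d\pair{Jy,x}.
\end{equation}
So the dilation corresponds to $d\theta$, and the translations correspond to $d\Aff$.
The next formula is known (cf. \cite{LZ17,Su21}); we include its short proof.

\begin{lemma}\label{lem:hodge}
If $V\in H^1$ and $\xi=\xi_V$, then $d\xi,\delta\xi\in L^2$ and
\[
Q(V)=\|d\xi\|^2+\|\delta\xi\|^2-\|\xi\|^2 .
\]
\end{lemma}

\begin{proof}
First let $V=JY$ be smooth and compactly supported, so that $Y$ is the tangent field dual to $\xi$.
The weighted Bochner formula (see \cite{Lo03}) states that
\[
\|d\xi\|^2+\|\delta\xi\|^2=\int_M\Bigl(|\n\xi|^2+(\operatorname{Ric}+\n^2f)(Y,Y)\Bigr)\rho\,dx .
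\]
The Gauss equation and the shrinker equation give, respectively,
\[
\operatorname{Ric}(Y,Y)=\pair{\h,A(Y,Y)}-|A(Y,\cdot)|^2,
\qquad
\n^2f(Y,Y)=\tfrac12|Y|^2-\pair{\h,A(Y,Y)} .
\]
On a Lagrangian the tensor $\pair{A(\cdot,\cdot),J\,\cdot\,}$ is totally symmetric, so $|A(Y,\cdot)|^2=|\pair{A,V}|^2$.
The integrand above is therefore $|\n^\perp V|^2-|\pair{A,V}|^2+\frac12|V|^2$, which proves the formula for such $V$.
In particular, $\|d\xi\|$ and $\|\delta\xi\|$ are controlled by the $H^1$ norm of $V$, and the general case follows by density.
\end{proof}

The form $d\theta$ is closed, $\delta(d\theta)=0$ by \eqref{eq:norms}, and $\delta d\ell=\frac12\ell$ for linear $\ell$.
Polarizing Lemma~\ref{lem:hodge} thus gives the familiar identities
\begin{equation}\label{eq:eigen}
Q(\h,W)=-(\h,W)
\quad\text{and}\quad
Q(y^\perp,W)=-\tfrac12(y^\perp,W)
\qquad\text{for all }W\in H^1 .
\end{equation}
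In particular, $(\h,y^\perp)=0$.

\section{\bf Functions and two-forms}\label{sec:scalar}

Both estimates rest on the classical ground-state identity of Jacobi and Picone.
A version for systems is used in \cite[Section~4]{BLZ26}; we need only the scalar one.

\begin{lemma}\label{lem:picone}
Let $h$ be a function in Table~\ref{tab}.
Let $v\colon\R\to\mathbb C$ be smooth, with $\int_\R(|v'|^2+\omega|v|^2)\rho\,dr<\infty$, and suppose that $v$ vanishes at every zero of $h$.
Then
\[
\int_\R|v'|^2\rho\,dr\ge\int_\R P_h|v|^2\rho\,dr ,
\]
with equality only if $v$ is a constant multiple of $h$.
\end{lemma}

\begin{proof}
The zeros of $h$ are simple, so $k=v/h$ is smooth.
Since $(\rho h')'=-P_hh\rho$,
\[
\bigl(|v'|^2-P_h|v|^2\bigr)\rho=h^2|k'|^2\rho+\bigl(\rho hh'|k|^2\bigr)' .
\]
The left side is integrable because $|P_h|\le C\omega$.
The ratio $h'/h$ is bounded near $\pm\infty$, so $\rho hh'|k|^2=(h'/h)|v|^2\rho$ is integrable there and tends to $0$ along some sequences $r\to\pm\infty$.
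Integrating between these sequences proves the lemma.
\end{proof}

\subsection{Functions}

\begin{prop}\label{prop:functions}
Let $u$ be a smooth function on $M$ with $u,du\in L^2$ and $u\perp\Aff$.
Then $\|u\|\le\|du\|$, with equality only if $u\in\operatorname{span}\{s^2-1,\ sc\cos3\theta,\ sc\sin3\theta\}$.
\end{prop}

\begin{proof}
Write $q(u)=\|du\|^2-\|u\|^2$, and let $\pm r_0$ be the zeros of $s^2-1=\frac13(|x|^2-4)$.
On the circle $r=r_0$, the elements of $\Aff$ restrict to all real trigonometric polynomials of degree at most $2$.
We may therefore choose $\ell\in\Aff$ so that
\[
w=u-\ell=\sum_{m\in\mathbb Z}w_m(r)e^{im\theta}
\quad\text{satisfies}\quad
w_m(r_0)=0\ \text{ for }|m|\le2 .
\]
Invariance under $\sigma$ means that $w_m(-r)=(-1)^mw_m(r)$.
Hence also $w_m(-r_0)=0$ for $|m|\le2$, and $w_{\pm3}(0)=0$.

By \eqref{eq:affine}, we have $q(w)=q(u)+q(\ell)\le q(u)-\frac12\|\ell\|^2$, so it suffices to show that $q(w)\ge0$.
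By \eqref{eq:norms} and Parseval's identity,
\[
q(w)=\sqrt2\,\pi\sum_{m\in\mathbb Z}\int_\R\Bigl(|w_m'|^2-\bigl(\omega-\tfrac{m^2}2\bigr)|w_m|^2\Bigr)\rho\,dr .
\]
Apply Lemma~\ref{lem:picone} to $w_m$ with
\[
h=s^2-1\ \text{ if }|m|\le2,\qquad
h=sc\ \text{ if }|m|=3,\qquad
h=c^2\ \text{ if }|m|\ge4 .
\]
In each case $w_m$ vanishes at the zeros of $h$, and $P_h\ge\omega-\frac{m^2}2$ by Table~\ref{tab}.
So every term of the sum is non-negative.

The inequality $P_h\ge\omega-\frac{m^2}2$ is strict unless $|m|\in\{0,3\}$.
Thus $q(u)=0$ forces $\ell=0$, $w_0\in\R(s^2-1)$, $w_{\pm3}\in\mathbb C\,sc$, and $w_m=0$ for all other $m$.
\end{proof}

\subsection{Two-forms}

A two-form on $M$ can be written as $\beta=\phi\,\nu$, where $\nu=\sqrt2\,\omega\,d\theta\wedge dr$ is the area form of the cylinder.
Since $\sigma^*\nu=-\nu$, the coefficient satisfies $\phi\circ\sigma=-\phi$.

\begin{prop}\label{prop:twoforms}
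Let $\beta=\phi\,\nu$ be a smooth two-form on $M$ with $\beta,\delta\beta\in L^2$.
Then $\|\beta\|\le\|\delta\beta\|$, with equality only if $\phi\in\operatorname{span}\{\cos\theta,\sin\theta\}$.
\end{prop}

\begin{proof}
For compactly supported $\xi=a\,d\theta+b\,dr$, we have $(d\xi,\beta)=2^{-1/2}\int(b_\theta-a_r)\phi\,d\mu$.
Integrating by parts and comparing with \eqref{eq:norms}, we find
\[
\delta\beta=\sqrt2\,(\phi_r-f'\phi)\,d\theta-\tfrac1{\sqrt2}\,\phi_\theta\,dr .
\]
If $\phi$ has compact support, another integration by parts gives
\[
\|\delta\beta\|^2=\int\Bigl((\phi_r-f'\phi)^2+\tfrac12\phi_\theta^2\Bigr)d\mu
=\int\Bigl(\phi_r^2+\tfrac12\phi_\theta^2+f''\phi^2\Bigr)d\mu .
\]
In general, apply this to $\chi_R\beta$.
As $\delta(\chi_R\beta)\to\delta\beta$ in $L^2$ and $f''>0$, Fatou's lemma shows that the last integral is finite for $\phi$, and the identity then passes to the limit.

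Now $\|\beta\|^2=\int\phi^2\omega\,d\mu$, and $f''-\omega=-\frac12$ by \eqref{eq:f}.
With $\phi=\sum_m\phi_m(r)e^{im\theta}$, it follows that
\begin{equation}\label{eq:twoform}
\|\delta\beta\|^2-\|\beta\|^2
=\sqrt2\,\pi\sum_{m\in\mathbb Z}\int_\R\Bigl(|\phi_m'|^2+\tfrac{m^2-1}2|\phi_m|^2\Bigr)\rho\,dr .
\end{equation}
The terms with $m\ne0$ are non-negative.
Since $\phi\circ\sigma=-\phi$, the function $\phi_0$ is odd.
Lemma~\ref{lem:picone} with $h=s$ and $P_h=\frac12+\frac32s^2$ then bounds the integral for $m=0$ from below by $\frac32\int_\R s^2\phi_0^2\rho\,dr$.
So the sum is non-negative, and it vanishes only if $\phi_{\pm1}$ are constant and all other $\phi_m$ are zero.
\end{proof}

\section{\bf Stability of the M\"obius shrinker}\label{sec:final}

\subsection{Harmonic one-forms}

The following lemma is all that we need of the Hodge decomposition.
Let
\[
E=\{du+\delta\beta:\ u\text{ a function and }\beta\text{ a two-form on }M,\text{ both of class }C_c^\infty\}.
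\]

\begin{lemma}\label{lem:dense}
Every $L^2$ one-form orthogonal to $d\theta$ lies in the $L^2$ closure of $E$.
\end{lemma}

\begin{proof}
It suffices to show that $E^\perp\subseteq\R\,d\theta$.
A form $\zeta=a\,d\theta+b\,dr\in E^\perp$ is a weak solution of $d\zeta=0$ and $\delta\zeta=0$.
It is smooth by elliptic regularity, and
\[
a_r=b_\theta,\qquad \tfrac12a_\theta+b_r-f'b=0 .
\]
Differentiating the second equation in $\theta$ and using the first gives $\delta da=0$, where $a=\zeta(\partial_\theta)$ is a function on $M$.
By \eqref{eq:cutoff} and \eqref{eq:norms}, $\|d(\chi_Ra)\|^2\le CR^{-2}\|\zeta\|^2\to0$, so $a$ is constant.
The two equations now say that $\rho b$ is constant.
Since $\int b^2\,d\mu<\infty$, we must have $b=0$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $V\in H^1$ be orthogonal to $\h$ and to the translations.
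Put $\xi=\xi_V$ and $N=(\|d\xi\|^2+\|\delta\xi\|^2)^{1/2}$.
By \eqref{eq:dictionary}, $\xi$ is orthogonal to $d\theta$ and to $d\Aff$.
The latter condition says that $\delta\xi\perp\Aff$.

Take $\eta=du+\delta\beta\in E$, and let $\hat u$ be the component of $u$ orthogonal to $\Aff$.
Proposition~\ref{prop:functions} and \eqref{eq:affine} give $\|\hat u\|\le\|d\hat u\|\le\|du\|$, and Proposition~\ref{prop:twoforms} gives $\|\beta\|\le\|\delta\beta\|$.
Since $du\perp\delta\beta$, we obtain
\[
(\xi,\eta)=(\delta\xi,\hat u)+(d\xi,\beta)
\le N\bigl(\|\hat u\|^2+\|\beta\|^2\bigr)^{1/2}
\le N\bigl(\|du\|^2+\|\delta\beta\|^2\bigr)^{1/2}
=N\|\eta\| .
\]
By Lemma~\ref{lem:dense} we may let $\eta\to\xi$ in $L^2$.
Hence $\|\xi\|\le N$, and Lemma~\ref{lem:hodge} gives $Q(V)\ge0$.

Finally, let $V$ be the normal velocity of an arbitrary compactly supported variation.
By \eqref{eq:eigen}, the right side of \eqref{eq:second} equals $Q(V+\tau\h-y^\perp)$.
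Choose $\tau$ and $y$ so that $V+\tau\h-y^\perp$ is orthogonal to $\h$ and to the translations.
The second variation is then non-negative, so $M$ is $F$-stable.
\end{proof}

The equality cases also recover the classification in \cite[Section~7]{BLZ26}.
By a Jacobi field we mean a field $V\in H^1$ with $Q(V,\cdot)=0$.

\begin{cor}
The eigenfields of $Q$ with negative eigenvalue span the five-dimensional space generated by $\h$ and the translations.
The Jacobi fields also form a five-dimensional space, consisting of the fields $(Bx)^\perp$ with $B\in\mathfrak{so}(4)$.
\end{cor}

\begin{proof}
The first claim follows from \eqref{eq:dictionary}, \eqref{eq:eigen}, and Theorem~\ref{thm:main}.

Let $V$ be a Jacobi field, and put $\xi=\xi_V$, $u=\delta\xi$, and $\beta=d\xi$.
By Lemma~\ref{lem:hodge} and elliptic regularity, these are smooth and in $L^2$, and $\xi=du+\delta\beta$.
Applying $\delta$ and $d$ gives $\delta du=u$ and $d\delta\beta=\beta$.
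Letting $R\to\infty$ in \eqref{eq:cutoff} shows that $du\in L^2$ and $\|du\|=\|u\|$.
Then $\delta\beta=\xi-du\in L^2$, and so $\|\delta\beta\|=\|\beta\|$.
Moreover, $V$ is orthogonal to the translations by \eqref{eq:eigen}, so $u\perp\Aff$.
The equality cases of Propositions~\ref{prop:functions} and~\ref{prop:twoforms} now show that the space of Jacobi fields has dimension at most $3+2=5$.

Each $(Bx)^\perp$ is a Jacobi field, because the Gaussian area is invariant under rotations.
If it vanishes, then the flow of $B$ preserves $M$, and hence the circle $M\cap\{|x|=1\}=\mathbb S^1\times\{0\}$.
Thus $B=\operatorname{diag}(i\lambda_1,i\lambda_2)$ with $\lambda_1,\lambda_2\in\R$.
The tangent field $BX$ is then orthogonal to $X_r$, so it is parallel to $X_\theta$, and $\lambda_1=-2\lambda_2$.
The rotations therefore supply $6-1=5$ independent Jacobi fields.
\end{proof}

\subsection{Additional remarks}

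\begin{remark}
Proposition~\ref{prop:functions} is the spectral condition in Yang's criterion \cite{Y16} for $F$-stability under Hamiltonian variations.
In \cite{BLZ26}, this condition is deduced from Theorem~\ref{thm:main} by means of that criterion.
Here it is proved first, and Proposition~\ref{prop:twoforms} and Lemma~\ref{lem:dense} account for the remaining variations.
\end{remark}

\begin{remark}
Formula \eqref{eq:twoform} shows why non-orientability matters.
On the oriented double cover, the choice $\phi=1$ is allowed and makes the right side negative, so Proposition~\ref{prop:twoforms} fails there.
This agrees with the $F$-instability of non-flat oriented Lagrangian shrinking surfaces of finite entropy \cite[Theorem~1.2]{LL26}.
\end{remark}

\begin{thebibliography}{ALW14}

\bibitem[ALW14]{ALW14}
B. Andrews, H. Li, and Y. Wei,
\emph{$\mathcal F$-stability for self-shrinking solutions to mean curvature flow},
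Asian J. Math. \textbf{18} (2014), 757--778.

\bibitem[AS13]{AS13}
C. Arezzo and J. Sun,
\emph{Self-shrinkers for the mean curvature flow in arbitrary codimension},
Math. Z. \textbf{274} (2013).

\bibitem[BLZ26]{BLZ26}
K. Braxton, T.-K. Lee, and J. J. Zhu,
\emph{A stable self-shrinking M\"obius bundle in $\R^4$},
arXiv:2609.19648.

\bibitem[CU07]{CU07}
I. Castro and F. Urbano,
\emph{Minimal Lagrangian surfaces in $\mathbb S^2\times\mathbb S^2$},
Comm. Anal. Geom. \textbf{15} (2007).

\bibitem[CM12]{CM12}
T. H. Colding and W. P. Minicozzi II,
\emph{Generic mean curvature flow I; generic singularities},
Ann. of Math. (2) \textbf{175} (2012), 755--833.

\bibitem[LL26]{LL26}
T.-K. Lee and Y.-I. Lee,
\emph{Stability of Lagrangian shrinking surfaces},
arXiv:2612.09721.

\bibitem[LL15]{LL15}
Y.-I. Lee and Y.-K. Lue,
\emph{The stability of self-shrinkers of mean curvature flow in higher codimension},
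Trans. Amer. Math. Soc. \textbf{367} (2015); arXiv:1204.6116.

\bibitem[LW09]{LW09}
Y.-I. Lee and M.-T. Wang,
\emph{Hamiltonian stationary shrinkers and expanders for Lagrangian mean curvature flows},
J. Differential Geom. \textbf{83} (2009), 27--42.

\bibitem[LZ17]{LZ17}
J. Li and Y. Zhang,
\emph{Lagrangian $F$-stability of closed Lagrangian self-shrinkers},
J. Reine Angew. Math. \textbf{733} (2017); arXiv:1312.4771.

\bibitem[Lo03]{Lo03}
J. Lott,
\emph{Some geometric properties of the Bakry--\'Emery--Ricci tensor},
Comment. Math. Helv. \textbf{78} (2003), 865--883.

\bibitem[Oh90]{Oh90}
Y.-G. Oh,
\emph{Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler manifolds},
Invent. Math. \textbf{101} (1990), 501--519.

\bibitem[Su21]{Su21}
W.-B. Su,
\emph{$f$-minimal Lagrangian submanifolds in K\"ahler manifolds with real holomorphy potentials},
Int. Math. Res. Not. IMRN (2021).

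\bibitem[Y16]{Y16}
L. Yang,
\emph{Hamiltonian $F$-stability of complete Lagrangian self-shrinkers},
J. Geom. Anal. \textbf{26} (2016); arXiv:1312.7759.

\end{thebibliography}

\end{document}
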